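\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Haus}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lsc}{L^{\rm sc}_{0,d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[P\'olya-type inequalities for Robin Laplacians]{P\'olya-type inequalities for Robin Laplacians\\ on planar and on tiling domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of Robin eigenvalues not exceeding $\lambda$ is bounded by the Weyl term, for every $\lambda>0$, once the Robin parameter is a sufficiently large multiple of $\sqrt\lambda$. Baur and Larson proved this strengthening of P\'olya's inequality for cuboids and asked whether it holds more generally. We prove it for all convex planar domains with an absolute threshold, for every simply connected planar Lipschitz domain, and for every Lipschitz tiling domain in dimension $d\geq2$. In each case we also obtain a negative term of the order of the second Weyl term. For the Dirichlet Laplacian, the method adds a second term of optimal order to P\'olya's theorem on tiling domains, with a constant depending only on the dimension.
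\end{abstract}

\maketitle

\section{Introduction and main results}

For a bounded open Lipschitz set $\Omega\subset\R^d$ and $\beta>0$, let $-\Delta_\Omega^\beta$ be the Robin Laplacian, the self-adjoint operator in $L^2(\Omega)$ with quadratic form
\[
\int_\Omega|\nabla u|^2\,dx+\beta\int_{\partial\Omega}|u|^2\,d\Haus^{d-1},\qquad u\in H^1(\Omega).
\]
Let $-\Delta^{\rm D}_\Omega$ be the Dirichlet Laplacian. We write $N(H,\lambda)$ for the number of eigenvalues $\lambda_k(H)\le\lambda$, counted with multiplicity, $B_r$ for the open ball of radius $r$ about the origin, and $\Lsc=(2\pi)^{-d}|B_1|$.

P\'olya's conjecture asserts that $N(-\Delta_\Omega^{\rm D},\lambda)\le\Lsc|\Omega|\lambda^{d/2}$. It was proved for tiling domains by P\'olya \cite{Po}, for balls by Filonov, Levitin, Polterovich and Sher \cite{FLPS}, and very recently for simply connected planar domains by Tang and Wang \cite{TW}. Since Robin eigenvalues lie below Dirichlet eigenvalues, the inequality
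\begin{equation}\label{eq:RP}
N(-\Delta_\Omega^{\beta\sqrt\lambda},\lambda)\le\Lsc|\Omega|\lambda^{d/2}\qquad\text{for all }\lambda>0
\end{equation}
is stronger. In dimension one it fails for every $\beta$. Baur and Larson \cite{BL} showed that for $d\ge2$ it holds on all cuboids when $\beta$ exceeds a dimensional threshold, and they asked whether this extends beyond cuboids.

\subsection{Main results}

We answer this question for Lipschitz domains in both of the general classes mentioned above. The first result concerns the plane.

\begin{theorem}\label{thm:plane}
\textup{(i)} There are absolute constants $\beta_0,c>0$ such that for every bounded open convex $\Omega\subset\R^2$, all $\beta\ge\beta_0$ and all $\lambda>0$,
\begin{equation}\label{eq:plane}
N(-\Delta_\Omega^{\beta\sqrt\lambda},\lambda)\le\Bigl(\frac{|\Omega|}{4\pi}\lambda-c\,\Haus^1(\partial\Omega)\sqrt\lambda\Bigr)_+ .
\end{equation}
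\textup{(ii)} The same holds for every bounded simply connected Lipschitz domain $\Omega\subset\R^2$, with $\beta_0$ and $c$ depending on $\Omega$.
\end{theorem}

A bounded open set is a \emph{tiling domain} if pairwise disjoint congruent copies of it cover $\R^d$ up to a null set. No periodicity is assumed. We say that $\Omega$ has \emph{$\theta$-thick complement} if, for all $x\notin\Omega$ and $r>0$, the set $(x+\overline{B_r})\setminus\Omega$ has an orthogonal projection of measure at least $\theta r^{d-1}$ onto some hyperplane. Every bounded Lipschitz set has this property for some $\theta>0$. For convex sets, and for simply connected planar Lipschitz domains, $\theta$ can be taken to depend only on the dimension.

\begin{theorem}\label{thm:tile}
Fix $d\ge2$ and $\theta>0$. There are $\beta_0,c>0$ such that for every Lipschitz tiling domain $\Omega\subset\R^d$ with $\theta$-thick complement, all $\beta\ge\beta_0$ and all $\lambda>0$,
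\[
N(-\Delta_\Omega^{\beta\sqrt\lambda},\lambda)\le\Lsc|\Omega|\lambda^{d/2}-c\,\lambda^{d/2}\bigl|\{x\in\Omega:\dist(x,\partial\Omega)<\lambda^{-1/2}\}\bigr| .
\]
\end{theorem}

Thus \eqref{eq:RP} holds for large $\beta$ on every Lipschitz tiling domain. A threshold depending only on $d$ works for all convex tiles, and so for cuboids. For the Dirichlet Laplacian no regularity or thickness is needed.

\begin{theorem}\label{thm:dir}
Fix $d\ge2$. There is $c>0$ such that for every tiling domain $\Omega\subset\R^d$ and every $k\ge1$,
\[
\Lsc|\Omega|\,\lambda_k(-\Delta^{\rm D}_\Omega)^{d/2}\ge k+c\,k^{1-1/d}.
\]
\end{theorem}

The example of the cube shows that the second terms in these three theorems have the optimal order. For the Dirichlet Laplacian, P\'olya's inequality with a correction term is known for cuboids \cite{GL}, for domains tiling a strip \cite{JL}, and for balls and cylinders \cite{GMWZ}. It is also known for each smooth simply connected planar domain, with a constant depending on the domain; see a remark in \cite{TW} based on \cite{SF}. Two-term inequalities for Riesz means on convex sets are studied in \cite{FL}.

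Our last result holds for arbitrary Lipschitz sets. It converts Dirichlet bounds with a boundary term into Robin bounds.

\begin{theorem}\label{thm:comp}
Fix $d\ge2$, $t\in(0,1]$ and $\eta>0$. There is $\beta_0>0$ such that for every bounded open Lipschitz $\Omega\subset\R^d$, all $\beta\ge\beta_0$ and all $\lambda>0$,
\[
N(-\Delta_\Omega^{\beta\sqrt\lambda},\lambda)\le N\bigl(-\Delta^{\rm D}_{\Omega+B_{t/\sqrt\lambda}},\lambda\bigr)+\eta\,\lambda^{d/2}\bigl|\partial\Omega+B_{1/\sqrt\lambda}\bigr| .
\]
\end{theorem}

We do not prove \eqref{eq:RP} for all open sets, which would contain P\'olya's conjecture. We also do not decide whether the threshold in Theorem~\ref{thm:plane}(ii) can be chosen independently of $\Omega$. Our constants are not explicit.

\subsection{Consequences for Riesz means}

If \eqref{eq:RP} holds, then monotonicity in the Robin parameter gives $N(-\Delta^{\beta\sqrt\lambda}_\Omega,\mu)\le\Lsc|\Omega|\mu^{d/2}$ for $0<\mu\le\lambda$. Integrating against $\gamma(\lambda-\mu)^{\gamma-1}d\mu$, as in \cite{BL}, yields
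\[
\Tr(-\Delta^{\beta\sqrt\lambda}_\Omega-\lambda)_-^\gamma\le\frac{\Gamma(1+\gamma)}{(4\pi)^{d/2}\Gamma(1+\gamma+d/2)}\,|\Omega|\lambda^{\gamma+d/2}.
\]
This bound was obtained for cuboids in \cite{BL0}. It now holds for every $\gamma>0$ in the settings of Theorems~\ref{thm:plane} and~\ref{thm:tile}, with a threshold independent of $\gamma$.

\subsection{An application to asymptotic shape optimization}

The motivation in \cite{BL} is the problem of maximizing the Robin counting function at fixed volume. Among cuboids, maximizers degenerate when the Robin parameter is a small multiple of $\sqrt\lambda$. Theorem~\ref{thm:plane} excludes degeneration for large multiples in the whole class of convex planar sets. Let $M(\lambda,\beta)$ be the supremum of $N(-\Delta^\beta_\Omega,\lambda)$ over convex $\Omega\subset\R^2$ of unit area.

\begin{proposition}
Let $\lambda_j\to\infty$ and $\beta_j\ge\beta_0\sqrt{\lambda_j}$, with $\beta_0$ as in Theorem~\ref{thm:plane}\textup{(i)}. Then $M(\lambda_j,\beta_j)=\lambda_j/(4\pi)+O(\sqrt{\lambda_j})$. If convex sets $\Omega_j$ of unit area attain $M(\lambda_j,\beta_j)$ up to $O(\sqrt{\lambda_j})$, then after translations a subsequence converges in the Hausdorff sense to a convex set of unit area.
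\end{proposition}

\begin{proof}
The Dirichlet square gives $M(\lambda_j,\beta_j)\ge\lambda_j/(4\pi)-C\sqrt{\lambda_j}$. By \eqref{eq:plane} the first claim follows and the perimeters of the $\Omega_j$ are bounded. Now apply Blaschke's selection theorem.
\end{proof}

\subsection{Outline of the proofs}

In Section~\ref{sec:res} we bound the Robin resolvent from above by a free or Dirichlet resolvent, minus a fixed gain at the boundary, plus a small error concentrated near the boundary. A small error could still move many eigenvalues across $\lambda$, because we have no information on eigenvalue clusters. Section~\ref{sec:free} supplies the tool that handles this. We split the free resolvent at energy $\lambda$ into $2d$ pieces, each propagating in one coordinate direction. Each piece is essentially the real part of a triangular matrix, so its eigenvalue distribution can be computed.

For tiling domains (Section~\ref{sec:tile}) we place sources on the walls of the tiling which radiate more strongly to the right than to the left. Such sources exist only for $d\ge2$. They remove a definite number of eigenvalues whatever the resonances between the walls. Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp}. In the plane (Section~\ref{sec:plane}) we combine it with the boundary monodromy of Tang and Wang and with Baur's exact counting formula \cite{Ba}. The new step there is a lower bound, of the order of the perimeter, for the squared Hilbert--Schmidt distance of the monodromy from the identity.

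By scaling we take $\lambda=1$ throughout, and write $N^\beta(\Omega)=N(-\Delta^\beta_\Omega,1)$ and $N^{\rm D}(\Omega)=N(-\Delta^{\rm D}_\Omega,1)$. For self-adjoint $A$, we let $n(A>s)$ be the dimension of the spectral subspace of $(s,\infty)$, and similarly for other conditions.

\section{Comparison of resolvents}\label{sec:res}

We work on the torus $\T=\R^d/L\Z^d$, where $L$ is a large integer. It is divided into unit cubes $q$. Let $\OO\subset\T$ be the union of finitely many disjoint open Lipschitz sets $\Omega_k$, whose closures may meet. Set
\[
K=\T\setminus\OO,\qquad\rho=\dist(\cdot,K),\qquad w=e^{-\rho/4}.
\]
A covering argument gives $|\{\rho<r\}|\le Cr^d|\{\rho<1/4\}|$ for $r\ge1$. Hence
\begin{equation}\label{eq:w}
\int_\T w\le C\,|\{\rho<1/4\}| .
\end{equation}
Let $R_\beta=\bigoplus_k(1-\Delta^\beta_{\Omega_k})^{-1}$, and let $R_U=(1-\Delta^{\rm D}_U)^{-1}$ for open $U\subset\T$. These operators, and all functions, are extended by zero to $\T$. No constant below depends on $L$ or on the sets $\Omega_k$.

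Fix $\vartheta>0$. A \emph{wall measure} in a cube $q$ is a probability measure $\mu_q$ with two properties:
\begin{itemize}
\item it is supported in $K\cap(x+\overline{B_{1/10}})$ for some $x$ within distance $1/4$ of the center of $q$;
\item for some unit vector $e$, its projection onto $e^\perp$ has Lebesgue density at most $1/\vartheta$.
\end{itemize}
For $0<s\le1/10$ and Lipschitz $v$, integration along lines gives
\begin{equation}\label{eq:trace}
\int|v|^2d\mu_q\le\frac2s\iint_0^s|v(x+\tau e)|^2\,d\tau\,d\mu_q(x)+\frac{2s}\vartheta\int_q|\nabla v|^2 .
\end{equation}
The double integral is at most $\vartheta^{-1}\int_q|v|^2$. Thus $\int|v|^2d\mu_q\le C\|v\|^2_{H^1(q)}$, and the left side is defined on $H^1$ by continuity.

\begin{lemma}\label{lem:av}
Let $h=\beta^{-1/2}\le1/10$. For $u=(u_k)\in\bigoplus_kH^1(\Omega_k)$ put
\[
\EE=\sum_k\Bigl(\|u_k\|^2_{H^1(\Omega_k)}+\beta\int_{\partial\Omega_k}|u_k|^2\Bigr),\qquad v(x)=h^{-d}\int_{[0,h]^d}u(x+y)\,dy .
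\]
Then $\|u-v\|^2\le Ch^2\EE$ and $\|v\|^2_{H^1(\T)}\le(1+Ch^{1/2})\EE$. For wall measures in distinct cubes, $\sum_q\int|v|^2d\mu_q\le Ch\,\EE$. The constants depend only on $d$ and, in the last bound, on $\vartheta$.
\end{lemma}

\begin{proof}
By density we may assume that $u_k\in C^1(\overline{\Omega_k})$. Derivatives of $u$ are taken piecewise. If $x\in\Omega_k$ and the segment from $x$ to $x+se$ first leaves $\Omega_k$ at the point $a$, put $b_{se}(x)=|u_k(a)|$. In all other cases put $b_{se}(x)=0$. Integrating along lines parallel to $e$ gives $\|b_{se}\|^2\le s\EE/\beta$. Whether or not the segment meets $K$, we have
\[
|u(x+se)-u(x)|\le\int_0^s|\partial_eu(x+\tau e)|\,d\tau+b_{se}(x)+b_{-se}(x+se).
\]
Therefore $\|u(\cdot+se)-u\|\le s\|\partial_eu\|+2(s\EE/\beta)^{1/2}$. This gives the first bound. Since $\partial_jv$ is an average of translates of $h^{-1}(u(\cdot+he_j)-u)$, it also gives $\|\partial_jv\|\le\|\partial_ju\|+2(h\EE)^{1/2}$. Together with $\|v\|\le\|u\|$ this is the second bound.

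For the third, let $x\in\supp\mu_q\subset K$ and $\ell=x+\R e$. Going back from $x+\tau e$ to the first point of $K$, we find for $0\le\tau\le h$ that
\[
|u(x+\tau e)|^2\le2\sum_k\sum_{a\in\ell\cap q\cap\partial\Omega_k}|u_k(a)|^2+2h\int_{\ell\cap q}|\nabla u|^2 .
\]
Use \eqref{eq:trace} with $s=h$, write $v=u+(v-u)$ in the double integral, and sum over $q$. The result is at most $C(\EE/\beta+h\EE+h^{-1}\|u-v\|^2)\le Ch\EE$.
\end{proof}

We apply the lemma in two situations.
\begin{enumerate}
\item[(a)] $U=\T$ and $Zv=(\int v\,d\overline{\sigma_q})_q\in\ell^2$. Here the $\sigma_q$ are complex measures with $|\sigma_q|\le\mu_q$, for wall measures $\mu_q$ in distinct cubes.
\item[(b)] $U=\OO+B_t$ with $t\in(0,1]$, and $Zv=\one_Kv\in L^2(\T)$.
\end{enumerate}
Choose $a>0$, depending only on $d$ and $\vartheta$, so that $a\|Zv\|\le\frac12\|v\|_{H^1}$. Define the bounded operator $\Phi$ by
\[
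\Phi^*=aZR_U .
\]

\begin{proposition}\label{prop:res}
In both cases $\Phi\Phi^*\le Cw$. Given $\varepsilon>0$, we have
\[
R_\beta\le R_U-\Phi\Phi^*+\varepsilon w
\]
for all $\beta$ above a threshold. The threshold depends only on $d,\varepsilon,\vartheta$ in case \textup{(a)}, and only on $d,\varepsilon,t$ in case \textup{(b)}.
\end{proposition}

\begin{proof}
Put $A=R_\beta-R_U+\Phi\Phi^*$. Let $u=R_\beta f$, so that $\EE=\langle f,u\rangle\le\|f\|^2$. For small $h$ the function $v$ of Lemma~\ref{lem:av} lies in $H^1_0(U)$, and $\|Zv\|^2\le Ch\|f\|^2$. In case (b) the latter holds because $u=0$ on $K$. Hence
\begin{align*}
\langle f,R_\beta f\rangle=2\re\langle f,u\rangle-\EE
&\le2\re\langle f,v\rangle-\|v\|_{H^1}^2+Ch^{1/2}\|f\|^2\\
&=\langle f,R_Uf\rangle-\|v-R_Uf\|^2_{H^1}+Ch^{1/2}\|f\|^2 .
\end{align*}
Since $\|\Phi^*f\|\le\frac12\|v-R_Uf\|_{H^1}+a\|Zv\|$, we obtain $A\le Ch^{1/2}$.

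Next we localize. Let $y=R_Uf$. Testing its equation with $e^{-\rho}y$ gives $\|e^{-\rho/2}y\|_{H^1}\le C\|e^{-\rho/2}f\|$. In particular $\|\Phi^*f\|\le C\|e^{-\rho/2}f\|$, which proves the first claim. Let $\zeta$ be smooth with bounded derivatives, equal to $0$ on $\{\rho\le1\}$ and to $1$ on $\{\rho\ge2\}$. Then $\zeta y$ is in the domain of the Robin operator, and
\[
(R_U-R_\beta)f=(1-\zeta)y-R_\beta\bigl((1-\zeta)f+2\nabla\zeta\cdot\nabla y+y\Delta\zeta\bigr).
\]
Thus $\|Af\|\le C\|e^{-\rho/2}f\|$, that is, $A^2\le Ce^{-\rho}$. The fourth root is operator monotone, so $|A|^{1/2}\le Cw$. Finally $A\le A_+\le\|A_+\|^{1/2}|A|^{1/2}\le Ch^{1/4}w$.
\end{proof}

\section{On the free resolvent at positive energy}\label{sec:free}

Since $\pi^2$ is irrational, $G=(-\Delta-1)^{-1}$ exists on $L^2(\T)$. We study $\Psi^*G\Psi$ for operators
\[
\Psi=\bigoplus_q\Psi_q,\qquad\Psi_q:\mathfrak h_q\to L^2(q),\qquad\|\Psi_q\|\le1,
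\]
where the $\mathfrak h_q$ are Hilbert spaces.

Fix $\delta\in(0,1/2]$. For $\xi\in\R^d$ let $\kappa_j=(1-|\xi|^2+\xi_j^2)_+^{1/2}$, and define
\[
\psi_1=\min\{1,\kappa_1^2/\delta^2\},\qquad
\psi_j=\kappa_j^2\,\frac{(1-\xi_1^2/\delta^2)_+}{1-\xi_1^2}\quad(j\ge2),
\]
where $\psi_j=0$ for $j\geq 2$ and $|\xi_1|\ge\delta$. Each $\psi_j$ is non-negative, bounded, Lipschitz and independent of $\xi_j$. On the unit sphere $\sum_j\psi_j=1$. With $e_\omega(x)=e^{i\omega\cdot x}$, put
\[
\gamma_{j,\pm}=\frac1{2(2\pi)^d}\int_{\{\omega\in\mathbb S^{d-1}:\ \pm\omega_j>0\}}\psi_j(\omega)\sum_q\|\Psi_q^*e_\omega\|^2\,d\omega .
\]
The next lemma is a finite-dimensional version of results of Krein and Matsaev on real parts of Volterra operators; see \cite{GK}. We give a direct proof.

\begin{lemma}\label{lem:tail}
There are self-adjoint finite rank operators $X_{j,\pm}$ such that
\[
\Bigl\|\Psi^*G\Psi-\sum_{j,\pm}X_{j,\pm}\Bigr\|\le C_\delta .
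\]
For $s>0$, both $n(X_{j,\pm}>s)$ and $n(X_{j,\pm}<-s)$ equal
\[
\frac{\gamma_{j,\pm}}s\bigl(1+O_\delta(s^{-2})\bigr)+o(L^d)\qquad\text{as }L\to\infty .
\]
For fixed $s$ and $\delta$ the term $o(L^d)$ is uniform in $\Psi$.
\end{lemma}

\begin{proof}
The function $a_j=\psi_j/(2\kappa_j)$, extended by zero, is bounded and continuous. Also $(1-\sum_j\psi_j)/(|\xi|^2-1)$ is bounded. Hence
\[
\frac1{|\xi|^2-1}=\sum_{j,\pm}\frac{a_j}{\pm\xi_j-\kappa_j}+O_\delta(1).
\]
We treat the term $(1,+)$, the others being identical. Write $\xi=(\xi_1,\xi')$ and $\kappa=\kappa_1(\xi')$. Only the $\nu=O(L^{d-1})$ lattice frequencies with $|\xi'|<1$ contribute. On $[0,L)$ the periodic operator $(-i\partial_1-\kappa)^{-1}$ has kernel
\[
\Bigl(\frac i2\sgn(x_1-y_1)+c_\kappa\Bigr)e^{i\kappa(x_1-y_1)},\qquad c_\kappa\in\R .
\]
Replacing $\sgn(x_1-y_1)$ by $\sgn(\lfloor x_1\rfloor-\lfloor y_1\rfloor)$ changes it by at most $1/2$ in norm. Let $X_{1,+}$ be the contribution to $\Psi^*G\Psi$ after this replacement. Define $F_n:\bigoplus_q\mathfrak h_q\to\mathbb C^\nu$ by
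\[
(F_nf)(\xi')=\bigl(a_1(\xi')L^{1-d}\bigr)^{1/2}\int_{\{\lfloor x_1\rfloor=n\}}\overline{e_{(\kappa,\xi')}}\,\Psi f\,dx .
\]
Then $X_{1,+}$ differs by a self-adjoint operator of rank at most $\nu$ from
\[
X=\frac i2\sum_{n,m}\sgn(n-m)F_n^*F_m .
\]

The ranges of the $F_n^*$ are mutually orthogonal, and we work in their direct sum. With $F=\sum_nF_n$, the matrices $s\pm X+\frac i2F^*F$ are block triangular, with diagonal blocks $s+\frac i2F_n^*F_n$.

For a matrix $A$ with positive definite imaginary part, let $\operatorname{Arg}A$ be the sum of the arguments, taken in $(0,\pi)$, of its eigenvalues. This is a continuous branch of $\arg\det A$. If $P\ge0$ has rank one, then $\tau\mapsto\det(A+i\tau P)$ is affine and does not vanish for $\tau\ge0$. So adding $iP$ changes $\operatorname{Arg}A$ by at most $\pi$. Apply this $\nu$ times, starting from $A=s\pm X+i\epsilon$, and let $\epsilon\to0$. We obtain
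\[
\Bigl|n(\pm X<-s)-\frac1\pi\sum_n\Tr\arctan\frac{F_n^*F_n}{2s}\Bigr|\le\nu ,
\]
first when $s\pm X$ is invertible, and then for all $s>0$ by right-continuity.

We have $\|F_n\|\le C_\delta$ and $|\arctan x-x|\le x^3$ for $x\geq0$. It remains to note that
\[
\sum_n\Tr F_n^*F_n=L^{1-d}\sum_{\xi'}a_1(\xi')\sum_q\|\Psi_q^*e_{(\kappa,\xi')}\|^2=2\pi\gamma_{1,+}+o(L^d).
\]
Indeed, this is a Riemann sum, $d\xi'/\kappa=d\omega$, and the functions $\omega\mapsto\|\Psi_q^*e_\omega\|^2$ are uniformly bounded and uniformly Lipschitz.
\end{proof}

Take $\delta=1/2$ and let $\Psi$ be multiplication by $W^{1/2}$, where $0\le W\le1$. Then $\gamma_{j,\pm}\le C\int W$, and the variational principle gives
\begin{equation}\label{eq:weak}
n\bigl(|W^{1/2}GW^{1/2}|>s\bigr)\le\frac Cs\int_\T W+o(L^d)\qquad\text{for }s\ge C ,
\end{equation}
with $C$ depending only on $d$. The exact constant in Lemma~\ref{lem:tail} also yields a lower bound. Put
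\[
m=\tfrac12-R_\T,\qquad\text{so that}\qquad m^{-1}=2+4G .
\]

\begin{proposition}\label{prop:neg}
Let $d\ge2$, and suppose that $P$ of the cubes carry wall measures. Then the $\sigma_q$ in case \textup{(a)} can be chosen so that
\[
n(\Phi^*m^{-1}\Phi<-3)\ge cP-o(L^d),
\]
where $c>0$ depends only on $d$ and $\vartheta$.
\end{proposition}

\begin{proof}
A wall measure gives mass at most $Cr^{d-1}$ to any ball of radius $r$. Since $d\ge2$, it follows that $\iint|x-y|^2d\mu_q\,d\mu_q\ge c$. After relabeling the coordinates, at least $P/d$ cubes satisfy $\iint(x_1-y_1)^2d\mu_q\,d\mu_q\ge c/d$. For these put $\sigma_q=e^{ix_1}\mu_q$, and put $\sigma_q=0$ otherwise.

We use the convention $\hat\sigma(\xi)=\int e^{-i\xi\cdot x}d\sigma$. Choose a real radial $\chi\in C_c^\infty(B_{1/10})$ with $\hat\chi=1$ on the unit sphere. Let $\Psi_q:\mathbb C\to L^2(q)$ send $1$ to $b\,\chi*\sigma_q$, where $b=1/\|\chi\|_{L^2}$. The symbol of $R_\T m^{-1}R_\T$ is
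\[
\frac2{(|\xi|^2+1)(|\xi|^2-1)}=\frac{\hat\chi(\xi)^2}{|\xi|^2-1}+O\Bigl(\frac1{1+|\xi|^2}\Bigr).
\]
Since $Z$ is bounded on $H^1$, this gives
\begin{equation}\label{eq:PhiPsi}
\|\Phi^*m^{-1}\Phi-(a/b)^2\Psi^*G\Psi\|\le C .
\end{equation}

We have $\|\Psi_q^*e_\omega\|=b|\hat\sigma_q(\omega)|\le b$. Therefore $\gamma_{1,\pm}\le CP$, and $\gamma_{j,\pm}\le C\delta P$ for $j\ge2$. For a selected cube, with $z=x-y$,
\[
|\hat\sigma_q(\omega)|^2-|\hat\sigma_q(-\omega)|^2=2\iint\sin(z_1)\sin(\omega\cdot z)\,d\mu_q(x)\,d\mu_q(y).
\]
Integrate against $\psi_1$ over $\{\omega_1>0\}$. By the symmetry $\omega'\mapsto-\omega'$ we may replace $\sin(\omega\cdot z)$ by $\sin(\omega_1z_1)\cos(\omega'\cdot z')$. Since $|z|\le1/5$, the result is at least $c\iint z_1^2\,d\mu_q\,d\mu_q$. Hence
\[
\gamma_{1,+}-\gamma_{1,-}\ge cP .
\]
All these constants are independent of $\delta$.

Let $A\ge1$. For $s$ large, depending on $d,\vartheta,\delta$, we deduce from \eqref{eq:PhiPsi}, Lemma~\ref{lem:tail} and the variational principle that
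\begin{align*}
n(\Phi^*m^{-1}\Phi<-3)
&\ge n\bigl(X_{1,+}<-(A+2d)s\bigr)-n(X_{1,-}>As)-\sum_{j\ge2,\pm}n(X_{j,\pm}>s)\\
&\ge\frac1s\Bigl(\frac{A(\gamma_{1,+}-\gamma_{1,-})-2d\gamma_{1,-}}{A(A+2d)}-C\delta P-C_\delta s^{-2}P\Bigr)-o(L^d).
\end{align*}
Choose first $A$ large, then $\delta$ small, and then $s$ large.
\end{proof}

\section{Uniform upper bounds for tiling domains}\label{sec:tile}

Let $\Omega$ be a tiling domain. Following P\'olya, we consider those tiles $\Omega_k$ whose closures lie in $(0,L)^d$. Their number is $L^d/|\Omega|+O(L^{d-1})$. We regard them as subsets of $\T$ and use the notation of Section~\ref{sec:res}. Let $Q_x$ be the closed cube with center $x$ and side $\ell=1/(5\sqrt d)$, so that $Q_x\subset x+\overline{B_{1/10}}$.

\begin{lemma}\label{lem:proj}
\textup{(i)} If $|Q_x\cap\Omega_k|\le(1-\eta)|Q_x|$ for all $k$, then $K\cap Q_x$ has a projection of measure at least $\eta\ell^{d-1}/d$ onto some hyperplane.

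\textup{(ii)} If $\Omega$ has $\theta$-thick complement and $x\in K$, then $K\cap Q_x$ has a projection of measure at least $c(d,\theta)>0$ onto some hyperplane.
\end{lemma}

\begin{proof}
(i) Choose two independent uniformly distributed points of $Q_x$, and join them by changing one coordinate at a time. With probability at least $\eta$ they do not lie in a common $\Omega_k$, and then the path meets $K$. Each of the $d$ segments of the path lies on a uniformly distributed axis-parallel line through $Q_x$. The claim follows.

(ii) By (i) we may assume that $|Q_x\setminus\Omega_k|<\eta|Q_x|$ for some $k$, where $\eta$ is chosen below. Let $r=\ell/4$. For some direction, the lines meeting $(x+\overline{B_r})\setminus\Omega_k$ have measure at least $\theta r^{d-1}$. Each of them meets $x+\overline{B_{2r}}\subset Q_x$ in a chord of length at least $2r$. The chords that miss $\Omega_k$ have measure at most $\eta\ell^d/(2r)$, which is at most $\theta r^{d-1}/2$ for suitable $\eta$. All other chords meet $\partial\Omega_k\subset K$.
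\end{proof}

Suppose that $K\cap Q_x$ has a projection of measure at least $\vartheta$. Lift the normalized Lebesgue measure on this projection to the first point of $K\cap Q_x$ on each line. The result is a wall measure in any cube whose center is within $1/4$ of $x$.

We use two more facts. First, by averaging over translations, the grid can be placed so that a given measurable set $E\subset\T$ contains at least $|E|$ centers of cubes. Second, let $A$ be bounded, self-adjoint and invertible with $n(A<0)<\infty$, and let $\Phi$ act on a finite-dimensional space. Computing the negative index of $\bigl(\begin{smallmatrix}A&\Phi\\\Phi^*&-1\end{smallmatrix}\bigr)$ from each of its two Schur complements gives
\begin{equation}\label{eq:inertia}
n(A+\Phi\Phi^*<0)\le n(A<0)-n(\Phi^*A^{-1}\Phi<-1).
\end{equation}
Note also that $n(m<0)=\Lsc L^d+o(L^d)$.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
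Apply the first fact with $E=\{\rho<1/4\}$. By Lemma~\ref{lem:proj}(ii) and \eqref{eq:w}, there are $P\ge c\int w$ cubes with wall measures, where $\vartheta=\vartheta(d,\theta)$. Choose $\Phi$ as in Proposition~\ref{prop:neg}.

Let $\varepsilon>0$ be small. Apply Proposition~\ref{prop:res} with $\varepsilon/2$ and recall that $w>0$. For large $\beta$ we get
\[
\sum_kN^\beta(\Omega_k)=n(\tfrac12-R_\beta\le0)\le n(m+\Phi\Phi^*-\varepsilon w<0).
\]
Put $Y=w^{1/2}m^{-1}w^{1/2}$, and let $\Pi$ be its spectral projection for $[-\varepsilon^{-1/4},\varepsilon^{-1/4}]$. By \eqref{eq:weak}, the rank of $1-\Pi$ is at most $C\varepsilon^{1/4}\int w+o(L^d)$. Define
\[
m'=m-\varepsilon w^{1/2}\Pi w^{1/2}.
\]
Since $\varepsilon\|\Pi Y\Pi\|\le1/2$, this operator is invertible, with
\[
(m')^{-1}=m^{-1}+\varepsilon\,m^{-1}w^{1/2}\Pi(1-\varepsilon\Pi Y\Pi)^{-1}\Pi w^{1/2}m^{-1}.
\]
In the same way every operator on the segment from $m$ to $m'$ is invertible. Hence $n(m'<0)=n(m<0)$. Since $\|w^{-1/2}\Phi\|\le C$, the formula also gives
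\[
\|\Phi^*((m')^{-1}-m^{-1})\Phi\|\le C\varepsilon^{1/2}\le2 .
\]
Now \eqref{eq:inertia} with $A=m'$ and Proposition~\ref{prop:neg} yield
\[
\sum_kN^\beta(\Omega_k)\le\Lsc L^d-(c-C\varepsilon^{1/4})\int_\T w+o(L^d).
\]
Fix $\varepsilon=\varepsilon(d,\theta)$ so that $C\varepsilon^{1/4}\le c/2$. This determines $\beta_0$. Each tile contributes at least $e^{-1/4}|\{x\in\Omega:\dist(x,\partial\Omega)<1\}|$ to $\int w$. Divide by the number of tiles and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $f_k(x)$ be the mean of $\one_{\Omega_k}$ over $x+B_{\ell/2}$, and let $E=\{x:\max_kf_k(x)\le3/4\}$. The $f_k$ are congruent to each other and $C$-Lipschitz, and $\sum_kf_k\le1$.

If $|\{f_k>3/4\}|\le|\Omega|/2$, then $|E|\ge L^d/2$. Otherwise the coarea formula and the isoperimetric inequality give $|\{1/2<f_k<3/4\}|\ge c|\Omega|^{1-1/d}$, and these sets are disjoint subsets of $E$. In both cases $|E|$ is at least $c\min\{|\Omega|,|\Omega|^{1-1/d}\}$ times the number of tiles. By Lemma~\ref{lem:proj}(i) we obtain $P\ge|E|$ wall measures with $\vartheta=\vartheta(d)$. Choose $\Phi$ as in Proposition~\ref{prop:neg}, which uses no regularity of the $\Omega_k$.

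For $u=R_\OO f\in H^1_0(\OO)$ we have $Zu=0$. Hence
\[
\langle f,(R_\T-R_\OO)f\rangle=\|R_\T f-u\|_{H^1}^2\ge4\|\Phi^*f\|^2 ,
\]
and so $N^{\rm D}(\OO)\le n(m+\Phi\Phi^*\le0)$. Apply \eqref{eq:inertia} with $A=m-\epsilon$, let $\epsilon\downarrow0$, and use Proposition~\ref{prop:neg}. Letting $L\to\infty$ gives
\[
N^{\rm D}(\Omega)\le\Lsc|\Omega|-c\min\{|\Omega|,|\Omega|^{1-1/d}\}.
\]
If $\Omega$ is scaled so that $\lambda_k(-\Delta_\Omega^{\rm D})=1$, then $|\Omega|\ge k/\Lsc\ge k$, and the theorem follows.
\end{proof}

\section{From Dirichlet to Robin counting functions}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\OO\subset\T$ consist of $M\ge c_\Omega L^d$ translates of $\Omega$ at mutual distance at least $3$. We use case (b) of Section~\ref{sec:res} and work in $L^2(U)$. As in \eqref{eq:w}, we have $\int_Uw\le CM|\partial\Omega+B_1|$. Put $T=\frac12-R_U$, so that $n(T\le0)=MN^{\rm D}(\Omega+B_t)$.

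\emph{Step 1: an estimate outside a small subspace.} Let $f\in L^2(U)$ and $y=R_Uf$. Then $f=2y+2Tf$ and $(-\Delta-1)y=2Tf$ in $U$. Choose $\zeta\in C_c^\infty(U)$ equal to $1$ on $\OO+B_{t/3}$ and to $0$ outside $\OO+B_{2t/3}$, with derivatives bounded in terms of $t$. Define $g\in L^2(U)$, linearly in $f$, by
\[
w^{1/2}g=(-\Delta-1)(\zeta y)=2\zeta Tf-2\nabla\zeta\cdot\nabla y-y\Delta\zeta .
\]
Since $w=1$ on $K$, Caccioppoli's inequality in $U\setminus\overline\OO$ gives
\[
\|g\|\le C_t\bigl(\|w^{-1/2}Tf\|+\|\one_Ky\|\bigr).
\]
With $W=w\one_U$ we have $W^{1/2}\zeta y=W^{1/2}GW^{1/2}g$. Let $s$ be large. By \eqref{eq:weak}, the bound $\|w^{1/2}\zeta y\|\le s\|g\|$ holds for all $f$ in a subspace of codimension
\[
r\le Cs^{-1}M|\partial\Omega+B_1|+o(L^d).
\]
For these $f$ it follows that $\|w^{1/2}f\|\le C_ts(\|w^{-1/2}Tf\|+\|\Phi^*f\|)$.

Set $\tilde T=w^{-1/2}Tw^{-1/2}$ and $\tilde\Phi=w^{-1/2}\Phi$. Then $\|\tilde\Phi\|\le C$ by Proposition~\ref{prop:res}. We have shown that
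\begin{equation}\label{eq:obs}
\|f\|\le C_ts\bigl(\|\tilde Tf\|+\|\tilde\Phi^*f\|\bigr)
\end{equation}
on a subspace $\mathcal V$ of codimension at most $r$.

\emph{Step 2: counting.} Consider $f=f_0+f_1$, where $f_0\in\mathcal V$ lies in the spectral subspace of $\tilde T$ for $(0,1]$, and $f_1$ lies in that for $(1,\infty)$. These $f$ form a subspace of codimension at most $n(T\le0)+r$. They satisfy
\[
\|\tilde Tf_0\|^2+\|f_1\|^2\le\langle f,\tilde Tf\rangle,\qquad\|\tilde\Phi^*f_0\|\le\|\tilde\Phi^*f\|+C\|f_1\| .
\]
Applying \eqref{eq:obs} to $f_0$, we obtain $\|f\|^2\le C_t's^2\langle f,(\tilde T+\tilde\Phi\tilde\Phi^*)f\rangle$. Choose $\varepsilon<1/(C_t's^2)$, and then $\beta$ as in Proposition~\ref{prop:res}. It follows that
\[
MN^\beta(\Omega)\le n(\tilde T+\tilde\Phi\tilde\Phi^*-\varepsilon\le0)\le MN^{\rm D}(\Omega+B_t)+r .
\]
Divide by $M$ and let $L\to\infty$. If $s$ is chosen with $C/s\le\eta$, this is the claim, and the threshold for $\beta$ depends only on $d,t,\eta$.
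\end{proof}

\section{Uniform upper bounds in the plane}\label{sec:plane}

\subsection{The boundary transport}

Identify $\R^2$ with $\mathbb C$, writing $z=x+iy$. Let $S$ be the unilateral shift on $\ell^2(\mathbb N_0)$, so that $[S^*,S]$ is the projection onto the first basis vector $e_0$. The \emph{transport} along a rectifiable arc $z(s)$ is the unitary solution operator of
\begin{equation}\label{eq:transport}
Y'=\mathcal A(z')Y,\qquad\mathcal A(a)=-\tfrac i2(aS^*+\bar aS).
\end{equation}
The \emph{monodromy} $V$ of a Jordan domain is the transport once around its positively oriented boundary. These objects were introduced in \cite{TW}. We rely on the following two results.

\begin{theorem}[{\cite{TW}, \cite[Theorem 1.1]{Ba}}]\label{thm:TW}
Every bounded simply connected planar domain satisfies $N^{\rm D}(\Omega)<|\Omega|/(4\pi)$. If $\partial\Omega$ is a rectifiable Jordan curve, then $V-1$ is trace class and
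\[
N^{\rm D}(\Omega)=\frac{|\Omega|}{4\pi}-\frac1{2\pi}\sum_j\theta_j ,
\]
where $e^{i\theta_j}$, $\theta_j\in(0,2\pi)$, are the eigenvalues of $V^*$ different from $1$.
\end{theorem}

Let $I$ be the positively oriented boundary arc from a point $p$ to a point $p'$, and let $I'$ be the other boundary arc from $p$ to $p'$. Denote the transports along them by $T$ and $T'$. With base point $p$ we have $V=(T')^*T$. Since $\theta\ge\frac12|e^{i\theta}-1|^2$, Theorem~\ref{thm:TW} gives
\begin{equation}\label{eq:HS}
N^{\rm D}(\Omega)\le\frac{|\Omega|}{4\pi}-\frac1{4\pi}\|T-T'\|_{\rm HS}^2 .
\end{equation}

We test $T-T'$ with Herglotz waves. For $\phi\in L^2(\R/2\pi\Z,d\alpha/2\pi)$ and $n\in\Z$, let
\[
v_n[\phi](z)=\int\phi(\alpha)e^{-in\alpha-i(x\cos\alpha+y\sin\alpha)}\frac{d\alpha}{2\pi},\qquad J_z\phi=\bigl(v_1[\phi](z),v_2[\phi](z),\dots\bigr).
\]
By Parseval's identity $\sum_{n\in\Z}|v_n[\phi](z)|^2=\|\phi\|^2$. As in \cite[Section 2]{TW}, differentiation along an arc gives
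\begin{equation}\label{eq:source}
(J_z\phi)'=\mathcal A(z')J_z\phi-\tfrac i2\overline{z'}\,v_0[\phi](z)\,e_0 .
\end{equation}
Hence the transport $T_\Gamma$ along any arc $\Gamma$ from $z_0$ to $z_1$ satisfies
\begin{equation}\label{eq:duhamel}
\|T_\Gamma J_{z_0}\phi-J_{z_1}\phi\|\le\frac12\int_\Gamma|v_0[\phi]|\,ds .
\end{equation}
Put $\ell(z,\alpha)=x\sin\alpha-y\cos\alpha$. Let $\phi$ be smooth, $r\ge1$ and $|z|\le r$. Integration by parts in $\alpha$ shows that
\begin{equation}\label{eq:nonstat}
|v_n[\phi](z)|\le C_{\phi,c}\,(r+|n|)^{-3}\qquad\text{if }|n-\ell(z,\alpha)|\ge cr\text{ on }\supp\phi .
\end{equation}

\subsection{Convex domains}

\begin{proposition}\label{prop:convex}
There is $c>0$ such that every bounded convex domain $\Omega\subset\R^2$ of inradius at least $1/6$ satisfies $N^{\rm D}(\Omega)\le|\Omega|/(4\pi)-c\,\Haus^1(\partial\Omega)$.
\end{proposition}

\begin{proof}
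Write $P=\Haus^1(\partial\Omega)$. Domains with $P\le P_0$ form a compact class up to translations. On this class $N^{\rm D}$ is upper semicontinuous and the area is continuous. For these domains the claim follows from the strict inequality in Theorem~\ref{thm:TW}. So we may assume that $P\ge R^5$, where $R$ is a large absolute constant.

\emph{Step 1: the test states.} Divide $\partial\Omega$ into $100$ open arcs of equal length. Along one of them, $I$, the tangent turns by less than $1/10$. In the middle half of $I$ place points at arclength spacing $2R$. Discard each point for which the tangent turns by more than $R^{-3}$ on the open arc of length $2R$ centered at it. At most $R^3$ points are discarded. At least $P/(500R)$ points $z_j$ remain. Let $e^{i\alpha_j}$ be the positively oriented direction of a supporting line at $z_j$.

Fix a smooth $\phi$ with $\|\phi\|=1$, supported within $1/10$ of $\alpha=-3\pi/4$. Put
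\[
\phi_j(\alpha)=e^{i\re(z_je^{-i\alpha})}\phi(\alpha-\alpha_j).
\]
The direction of $z_j-z_l$ is within $1/10$ of $\pm e^{i\alpha_j}$. Integration by parts therefore gives $|\langle\phi_j,\phi_l\rangle|\le C|z_j-z_l|^{-2}$. For large $R$ the Gram matrix of the $\phi_j$ has norm at most $2$, and so
\[
2\|T-T'\|_{\rm HS}^2\ge\sum_j\|(T-T')J_p\phi_j\|^2 .
\]
By \eqref{eq:HS} it suffices to show that each term is bounded below by an absolute constant once $R$ is large. We consider any sequence of such configurations with $R\to\infty$, and show that along a subsequence the chosen term has a positive lower limit.

Rigid motions conjugate \eqref{eq:transport} by a diagonal unitary. We may thus assume that $z_j=0$, $\alpha_j=0$, $\phi_j=\phi$ and $\Omega\subset\{y>0\}$. The projection of $\Omega$ onto the real axis has length at most $P/2$ and contains $[-P/500,P/500]$. The length of the vertical chords of $\Omega$ is a concave function with maximum at least $1/3$. Hence the chord $[0,ih]$ has length $h\ge1/750$.

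\emph{Step 2: transport along $I$.} For $b\ge0$ let $\phi^b(\alpha)=e^{2ib\sin\alpha}\phi(-\alpha)$. Then $v_0[\phi^b](x,y)=v_0[\phi](x,2b-y)$. So $v_0[\phi-\phi^b]$ is $2$-Lipschitz and vanishes on the line $y=b$.

On $\supp\phi$ we have $\ell(z,\cdot)\ge c|z|$ for $z$ in the closed second quadrant, and $\ell(z,\cdot)\le-c|z|$ for $z$ within angle $1/10$ of the positive real axis. On $\supp\phi^b$ the same holds with $x$ replaced by $-x$. For bounded $b$, \eqref{eq:nonstat} therefore gives
\[
J_{p'}\phi\to0,\qquad J_p\phi^b\to0,\qquad\sum_{n\le0}|v_n[\phi^b](p')|^2\to0 .
\]
It also shows that $v_0[\phi]$ and $v_0[\phi^b]$ are $O(|z|^{-3})$ in the respective regions.

Within arclength $R$ of the origin we have $0\le y\le R^{-2}$ on $I$. The rest of $I$ lies within angle $1/10$ of the real axis. A convex curve has length at most $2\pi r$ in any disc of radius $r$. Thus $\int_I|v_0[\phi-\phi^0]|\,ds\to0$, and \eqref{eq:duhamel} yields
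\begin{equation}\label{eq:refl}
TJ_p\phi=-J_{p'}\phi^0+o(1).
\end{equation}

\emph{Step 3: transport along $I'$.} After passing to a subsequence, $h$ either tends to infinity or converges.

Suppose that $h\to\infty$. By convexity the distance from $0$ to $I'$ tends to infinity. The point $ih$ divides $I'$ into an arc in the second quadrant and an arc in the first quadrant. Apply \eqref{eq:duhamel} to $\phi$ on the former and to $\phi^0$ on the latter. Using \eqref{eq:nonstat} at $ih$ and Parseval's identity, we get
\[
\langle J_{p'}\phi^0,T'J_p\phi\rangle=\langle J_{ih}\phi^0,J_{ih}\phi\rangle+o(1)=\langle\phi^0,\phi\rangle+o(1)=o(1).
\]
With \eqref{eq:refl} this gives $\|(T-T')J_p\phi\|\ge1-o(1)$.

Suppose instead that $h\to h_\infty\in[1/750,\infty)$. Let $y=f(x)$ be the upper boundary of $\Omega$. By concavity, $f(x)\le h+500h|x|/P$ for all $x$, and $|f-h|\le CR^{-4}$ for $|x|\le R$. For large $R$, the part of $I'$ with $|x|>R$ thus lies within angle $1/10$ of the real axis. As in Step 2 we obtain $T'J_p\phi=-J_{p'}\phi^h+o(1)$. Hence
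\[
\|(T-T')J_p\phi\|\to\|(1-e^{2ih_\infty\sin\alpha})\phi^0\|>0 . \qedhere
\]
\end{proof}

Thin domains are handled by an elementary bound. On an interval $(0,l)$ with $l\le1/2$ one has $\int|u|^2\le|u(0)|^2+\frac14\int|u'|^2$. Integrating over parallel lines gives
\begin{equation}\label{eq:thin}
N^\beta(\Omega)=0\qquad\text{if $\beta\ge2$ and $\Omega$ lies in a strip of width $1/2$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}\textup{(i)}]
By \eqref{eq:thin} we may assume that the minimal width of $\Omega$ exceeds $1/2$. Then $P=\Haus^1(\partial\Omega)\ge1$, and by Blaschke's inequality the inradius is at least $1/6$. Apply Theorem~\ref{thm:comp}, and then Proposition~\ref{prop:convex} to $\Omega+B_t$. For $\beta\ge\beta_0(t,\eta)$ we obtain
\[
N^\beta(\Omega)\le\frac{|\Omega|+tP+\pi t^2}{4\pi}-cP+\eta(2P+\pi).
\]
Choose $t$ and $\eta$ to be sufficiently small absolute constants.
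\end{proof}

\subsection{Simply connected domains}

Let $\Omega$ be a bounded simply connected Lipschitz domain. For small $\tau>0$ the parallel set $\Omega_\tau=\Omega+B_\tau$ is again a Lipschitz Jordan domain, described by graphs in the same charts and with the same Lipschitz constants. Moreover $|\partial\Omega+B_\tau|\le C\tau$, and each Dirichlet eigenvalue of $\Omega_\tau$ converges to that of $\Omega$ as $\tau\to0$. In this subsection constants may depend on $\Omega$.

\begin{proposition}\label{prop:lip}
There are $c,\tau_0,k_1>0$ such that $N^{\rm D}(k\Omega_\tau)\le k^2|\Omega_\tau|/(4\pi)-ck$ for all $0<\tau\le\tau_0$ and $k\ge k_1$.
\end{proposition}

\begin{proof}
Take a point of $\overline\Omega$ farthest from some fixed point. After a rigid motion it is the origin and $\overline\Omega\setminus\{0\}\subset\{y>0\}$. Let $I$ be the part of $\partial\Omega_\tau$ in a fixed Lipschitz chart about $0$, dilated by $k$. Let $I'$ be the rest of $\partial(k\Omega_\tau)$. There are $\delta>0$ and a unit vector $e$ such that, for small $\tau$:
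\begin{itemize}
\item $I$ has length at most $Ck$, and $\re(\bar ez')\ge c$ in its arclength parametrization;
\item $I$ contains a point $z_*$ with $y\le0$;
\item $I'$, including its endpoints $p$ and $p'$, lies in $\{y\ge4\delta k\}$.
\end{itemize}

Fix a smooth $\phi$ with $\|\phi\|=1$, supported so close to $\alpha=\pi$ that $|\ell(z,\alpha)-y|\le\delta k/2$ on $\partial(k\Omega_\tau)$. For integers $j\in[\delta k,2\delta k]$ let $\phi_j=e^{-ij\alpha}\phi$, so that $v_n[\phi_j]=v_{n+j}[\phi]$. By \eqref{eq:nonstat},
\begin{equation}\label{eq:cap}
\sum_{n\le0}|v_n[\phi_j]|=O(k^{-2})\ \text{ on }I',\qquad J_{z_*}\phi_j=O(k^{-2}).
\end{equation}
In particular $T'J_p\phi_j=J_{p'}\phi_j+O(k^{-1})$ by \eqref{eq:duhamel}.

Let $Y$ solve \eqref{eq:transport} along $I$ with initial value $J_p\phi_j$, and let $Y_0=\langle e_0,Y\rangle$. Put $\varepsilon_j=\|(T-T')J_p\phi_j\|$. Then $\|Y(p')-J_{p'}\phi_j\|\le\varepsilon_j+O(k^{-1})$. The formula for $[S^*,S]$ gives
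\[
\frac d{ds}\langle Y,S^*Y\rangle=-\tfrac i2\overline{z'}\,|Y_0|^2 .
\]
By \eqref{eq:cap} and Parseval's identity, at both $z=p$ and $z=p'$ we have
\[
\langle J_z\phi_j,S^*J_z\phi_j\rangle=\int e^{-i\alpha}|\phi|^2\frac{d\alpha}{2\pi}+O(k^{-2}).
\]
Integrating along $I$ and using $\re(\bar ez')\ge c$, we conclude that
\begin{equation}\label{eq:up}
\int_I|Y_0|^2ds\le C(\varepsilon_j+k^{-1}).
\end{equation}

On the other hand, by \eqref{eq:source} the derivative of $\langle J_z\phi_j,Y\rangle$ has modulus $\frac12|v_0[\phi_j]||Y_0|$. By \eqref{eq:cap} this inner product is $1+o(1)$ at $p$ and $o(1)$ at $z_*$. For large $k$ the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:low}
\int_I|v_0[\phi_j]|^2ds\,\int_I|Y_0|^2ds\ge1 .
\end{equation}
Now $\sum_j|v_0[\phi_j]|^2=\sum_j|v_j[\phi]|^2\le1$ pointwise. Hence the first integral in \eqref{eq:low} is at most $C$ for at least half of the indices $j$. For these, \eqref{eq:up} and \eqref{eq:low} give $\varepsilon_j\ge c$ when $k$ is large. The Gram matrix of the $\phi_j$ has norm at most $\|\phi\|_\infty^2$. Therefore $\|T-T'\|^2_{\rm HS}\ge ck$, and \eqref{eq:HS} completes the proof.
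\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}\textup{(ii)}]
We must show that $N^\beta(k\Omega)\le(k^2|\Omega|/(4\pi)-ck)_+$ for all $k>0$. Note that $k\Omega+B_t=k\Omega_{t/k}$.

For $k\le k_0:=1/(2\operatorname{diam}\Omega)$ the claim follows from \eqref{eq:thin}.

For $k\ge k_1$, Theorem~\ref{thm:comp} and Proposition~\ref{prop:lip} give
\[
N^\beta(k\Omega)\le\frac{k^2|\Omega|}{4\pi}-(c-Ct-C\eta)k ,
\]
which suffices when $t$ and $\eta$ are small.

Finally let $k_0\le k\le k_1$. Only finitely many indices $j$ satisfy $\lambda_j(-\Delta^{\rm D}_{\Omega_{\tau_0}})\le k_1^2$. For these, the strict inequality in Theorem~\ref{thm:TW} and the convergence of eigenvalues give $|\Omega|\lambda_j(-\Delta^{\rm D}_{\Omega_\tau})\ge4\pi(j+c')$, with some $c'>0$, for all small $\tau$. Thus $N^{\rm D}(k\Omega_{t/k})\le(k^2|\Omega|/(4\pi)-c')_+$ when $t$ is small. If $\eta$ is small, the last term in Theorem~\ref{thm:comp} is less than $1$ in this range of $k$. Since counting functions are integers, $N^\beta(k\Omega)\le N^{\rm D}(k\Omega_{t/k})$.

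One choice of $t$ and $\eta$ serves all three ranges, and it determines $\beta_0$.
\end{proof}

\end{document}
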